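\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}
\newcommand\mat{\boxminus}
\newcommand\bl[1]{\,\underline{#1}\,}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}

\begin{document}
\title{A dichotomy for locally checkable problems\\ on $H$-free chordal and co-comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Kwon, Str{\o}mme and Telle (TCS 2017) showed, by bounding mim-width, that all locally checkable vertex subset and vertex partitioning (LC-VSVP) problems can be solved in polynomial time on $(K_t\mat S_t)$-free chordal graphs and on $(K_t\mat K_t)$-free co-comparability graphs. Assuming $\mathrm P\ne\mathrm{NP}$, we determine every graph $H$ that can serve as the excluded graph in these statements.
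\begin{itemize}
\item For chordal graphs, these are the induced subgraphs of the members of six explicit families of split graphs. One family consists of the cliques with two pendant vertices attached to each vertex. Excluding such a graph does not bound the mim-width.
\item For co-comparability graphs, these are only the induced subgraphs of the graphs $K_t\mat K_t$.
\end{itemize}
One algorithm covers all six families. It allows lists and weights, and it uses no decomposition of the input graph.
\end{abstract}

\section{Introduction}

The LC-VSVP problems of Telle and Proskurowski~\cite{TP} include \textsc{$q$-Coloring} and the weighted versions of \textsc{Dominating Set}, \textsc{Independent Dominating Set} and \textsc{Perfect Code}. All of them can be solved in polynomial time when a branch-decomposition of bounded mim-width is available~\cite{BV,BTV}, as it is for interval graphs and permutation graphs. Many of them are NP-hard on the larger classes of chordal graphs and co-comparability graphs.

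Let $K_t\mat S_t$ and $K_t\mat K_t$ consist of a clique of size $t$ joined by a perfect matching to an independent set and to a second clique, respectively. Kang, Kwon, Str{\o}mme and Telle~\cite{KKST} proved that every fixed LC-VSVP problem can be solved in time $n^{O(t)}$ on $(K_t\mat S_t)$-free chordal graphs and on $(K_t\mat K_t)$-free co-comparability graphs. For chordal graphs, Galby et al.~\cite[Lemma~6.2]{GMSST} showed that the linear exponent is optimal under the Exponential Time Hypothesis. In this paper we determine how far the excluded graph can be changed.

Our bipartite graphs have a \emph{black} side and a \emph{white} side, and containment between them respects the sides. For such a graph $F$, let $S(F)$ be the split graph obtained by turning the black side into a clique. For odd $n$, we write $P_n^\bullet$ and $P_n^\circ$ for the $n$-vertex path with black ends and with white ends, respectively. For $t\ge1$ let
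\begin{align*}
F_1&=tP_3^\circ, & F_4&=P_4+P_3^\circ+P_1^\bullet+tP_1^\circ,\\
F_2&=P_4+tP_2, & F_5&=P_6+P_1^\bullet+tP_1^\circ,\\
F_3&=P_4+P_3^\circ+tP_1^\bullet, & F_6&=P_5^\circ+P_2+P_1^\bullet+tP_1^\circ .
\end{align*}

\begin{theorem}\label{thm:chordal}
If $H$ is an induced subgraph of one of $S(F_1),\dots,S(F_6)$ for some $t$, then every fixed LC-VSVP problem can be solved in polynomial time on $H$-free chordal graphs, also with lists and weights. For every other graph $H$, some unweighted LC-VSVP problem is NP-complete on $H$-free chordal graphs.
\end{theorem}

\begin{theorem}\label{thm:cocomp}
If $H$ is not an induced subgraph of $K_t\mat K_t$ for any $t$, then some unweighted LC-VSVP problem is NP-complete on $H$-free co-comparability graphs.
\end{theorem}

Theorem~\ref{thm:cocomp} says that the result of~\cite{KKST} for co-comparability graphs already covers all tractable cases. For chordal graphs it does not. The graph $K_t\mat S_t=S(tP_2)$ is a proper induced subgraph of both $S(F_1)$ and $S(F_2)$. The extension cannot be obtained by bounding mim-width, since we show that $S(3P_3^\circ)$-free split graphs have unbounded mim-width. Our exponent depends on $H$ through Ramsey's theorem, and we do not obtain the bound $n^{O(t)}$ on the new classes.

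Other work following~\cite{KKST} has enlarged the family of problems that are tractable for bounded mim-width~\cite{JKST,BDJ}, classified hereditary classes by mim-width~\cite{BHMPP}, and treated \textsc{Independent Set} under more general width parameters~\cite{BKR}. For $H$-free chordal graphs, Brandst\"adt et al.~\cite{BDHP} studied when the clique-width is bounded, and Brandst\"adt and Mosca~\cite{BM} studied efficient domination. We use two known techniques. Making the optimum unique, so that partial solutions can be glued without consistency conditions, is taken from the container method of Abrishami et al.~\cite{ACPRT}. Passing from a fractional statement to a set of bounded size by duality and $\varepsilon$-nets goes back to Alon and Kleitman~\cite{AK}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:alg} presents the algorithm. We prove its correctness for $F_1,\dots,F_4$ in Section~\ref{sec:four}, and for $F_5,F_6$ in Section~\ref{sec:two}. Section~\ref{sec:hard} contains the hardness results and the lower bound on mim-width. Section~\ref{sec:conc} lists open questions.

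\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a graph. We write $u\sim v$ if $uv\in E$. For $D\subseteq V$, the set of vertices outside $D$ with a neighbor in $D$ is $N(D)$, and $N[D]=D\cup N(D)$. We put $N_K(v)=N(v)\cap K$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. We identify components with their vertex sets. We exhibit an induced copy of $S(F)$ by listing the paths that form $F$, with the black vertices underlined.

\subsection{Chordal graphs}

A nonempty connected set $D$ is \emph{pendant} if $N(D)$ is a clique, possibly empty. Chordal graphs have the following standard properties. The first two follow from the absence of long induced cycles, and the last two from the existence of a clique-tree~\cite{Gavril}.
\begin{enumerate}[(C1)]
\item A vertex outside an induced path that is adjacent to both its ends is complete to the path.
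\item If $K$ is a clique and $u,v\notin K$ are adjacent, then $N_K(u)$ and $N_K(v)$ are comparable by inclusion.
\item Every pendant set $D$ contains a vertex complete to $N(D)$, called a \emph{top} of $D$.
\item For every $X\subseteq V$ there is a clique $K$ such that each component of $G-K$ contains at most half of $X$.
\end{enumerate}

\subsection{LC-VSVP problems}

Let $D_q$ be a $q\times q$ matrix of finite or co-finite subsets of $\mathbb N$. The \textsc{$D_q$-partitioning} problem asks for a coloring $V\to[q]$ in which the number of neighbors of color $j$ of each vertex of color $i$ belongs to $D_q[i,j]$. For finite or co-finite $\sigma,\rho\subseteq\mathbb N$, the \textsc{$(\sigma,\rho)$-domination} problem asks for a set $X$ of minimum or maximum weight with $|N(v)\cap X|\in\sigma$ for $v\in X$ and $|N(v)\cap X|\in\rho$ for $v\notin X$. Together these are the \emph{LC-VSVP problems}.

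We solve a more general problem. Fix $q,d\ge1$. Each vertex $v$ comes with a table $f_v\colon[q]\times\{0,\dots,d\}^q\to\mathbb Z$, and we seek a coloring $\varphi\colon V\to[q]$ that minimizes
\begin{equation}\label{eq:cost}
\sum_{v\in V}f_v\Bigl(\varphi(v),\bigl(\min\{d,|N(v)\cap\varphi^{-1}(j)|\}\bigr)_{j\in[q]}\Bigr).
\end{equation}
Constraints and lists are expressed by large costs. Let $V=\{v_1,\dots,v_n\}$. We multiply all costs by $q^n$, and add $(j-1)q^{i-1}$ to the cost of giving $v_i$ the color $j$. Then there is a unique optimal coloring, which we denote by $\varphi^*$.

\subsection{VC-dimension}

A set system of VC-dimension $h$ has $O(N^h)$ traces on any $N$ points, by the Sauer--Shelah lemma. Conversely, a polynomial bound on the number of traces bounds the VC-dimension. The $\varepsilon$-net theorem~\cite{HW} states that, for every probability measure on the points, some set of size bounded in terms of $h$ and $\varepsilon$ meets all members of measure at least $\varepsilon$.

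\begin{lemma}\label{lem:vc}
For each split graph $H=S(F)$, the neighborhoods of an $H$-free chordal graph form a set system of bounded VC-dimension.
\end{lemma}
\begin{proof}
A large shattered set contains a clique or an independent set $X$ of size $2|V(H)|+2$. If $X$ is a clique, embed the black vertices in $X$. For each white vertex, choose a vertex whose trace on $X$ is the required neighborhood together with one private spare vertex. The chosen vertices are pairwise non-adjacent by (C2). If $X$ is independent, exchange the two sides, and add two common spare vertices to all traces. The chosen vertices are then pairwise adjacent, as there is no induced $C_4$. In both cases we obtain $H$.
\end{proof}

\section{The algorithm}\label{sec:alg}

In Sections~\ref{sec:alg}--\ref{sec:two}, $H$ is one of $S(F_1),\dots,S(F_6)$ and $G$ is an $H$-free chordal graph. We may assume that $G$ is connected. \emph{Bounded} means bounded in terms of $H$, $q$ and $d$. The algorithm has a parameter $\kappa$. None of the bounds that we derive depends on $\kappa$, and we take $\kappa$ larger than the size of every bounded set that occurs.

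\subsection{Guesses and cells}

For $W\subseteq V$, partition $V$ into \emph{$W$-classes}: each vertex of $W$ is a class, and the other vertices are grouped by their neighborhood in $W$. A \emph{guess} on $W$ assigns a nonempty list of colors to each class, with a single color for each vertex of $W$. An \emph{arc} is a triple $(u,v,j)$ with $u\sim v$ and $j\in[q]$. It is \emph{active} if
\begin{itemize}
\item $v\notin W$ and $j$ is in the list of $v$, and
\item $u$ has fewer than $d$ neighbors of color $j$ in $W$.
\end{itemize}
An edge is \emph{active} if it carries an active arc. The components of the spanning subgraph formed by the active edges are the \emph{cells}. For colorings that respect the lists, the term of $u$ in~\eqref{eq:cost} depends only on the colors in the cell of $u$.

For every guess $g$ on at most $\kappa$ vertices, the algorithm stores a coloring $\varphi_g$ that respects the lists of $g$. Initially it is arbitrary. In one \emph{round}, the algorithm considers every guess $g$, every cell $C$ of $g$, and every stored or constant coloring $\varphi$. It replaces $\varphi_g|_C$ by $\varphi|_C$ if this respects the lists and lowers the cost. After $n(n+1)^\kappa$ rounds it returns the cheapest stored coloring. This takes polynomial time.

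The \emph{true} guess on $W$ gives each class the set of colors that $\varphi^*$ uses on it. The terms \emph{$W$-active} and \emph{$W$-cell} refer to this guess. Enlarging $W$ never makes an arc active, so it refines the cells.

The family of \emph{known} sets is the smallest family that contains all singletons, is closed under subsets, and contains the union of all known $W$-cells whenever $|W|\le\kappa$. In particular, a $W$-cell is known if some bounded superset of $W$ splits it into known cells.

\begin{lemma}\label{lem:alg}
If $V$ is known, then the algorithm returns $\varphi^*$.
\end{lemma}
\begin{proof}
If $C$ is a cell of a true guess $g$, then $\varphi^*|_C$ is the unique cheapest coloring of $C$ that respects the lists. Hence, once some stored or constant coloring agrees with $\varphi^*$ on $C$, so does $\varphi_g$ from the end of the next round on. Generate the known sets in stages, applying the union rule to all $W$ in each stage. By induction, after $i$ rounds every set of stage $i$ is colored as in $\varphi^*$ by some stored or constant coloring. There are at most $(n+1)^\kappa$ unions, and each of them grows at most $n$ times.
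\end{proof}

\subsection{Killing configurations}

A \emph{configuration} is a nonempty list of arcs together with a list of \emph{marked} vertices. It is \emph{$W$-alive} if all its arcs are $W$-active and no marked vertex is in $W$. Otherwise $W$ \emph{kills} it. Two configurations are \emph{independent} if they share no marked vertex, and $u\not\sim v'$ whenever $(u,v,j)$ is an arc of one and $(u',v',j)$ is an arc of the other.

If two such arcs are active and $u\sim v'$, then $(u,v',j)$ is active too. Therefore:
\begin{equation}\label{eq:ind}
\text{alive configurations without marks are independent unless an active edge joins them.}
\end{equation}

\begin{lemma}\label{lem:kill}
Let $\cP$ be a family of configurations, each with at most $\ell$ arcs and $\ell$ marks. If $\cP$ has no $m$ pairwise independent members, then one set, of size bounded in terms of $\ell,m,H,q,d$, kills all members of $\cP$.
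\end{lemma}
\begin{proof}
Let $\delta=1/((2q+1)\ell^2m^2)$. We first show that, for every probability distribution on $\cP$, some set of bounded size kills a random member with probability at least $\delta/8$.

Sample two members separately, and denote their arcs and marks by $(u_p,v_p,j_p),z_p$ and $(u'_p,v'_p,j'_p),z'_p$. They fail to be independent configurations with probability at least $1/m^2$, since otherwise $m$ samples could be pairwise independent. So for some $p,p',j$, one of the events
\[ z_p=z'_{p'}\qquad\text{and}\qquad (j_p=j'_{p'}=j\ \text{ and }\ u_p\sim v'_{p'}) \]
has probability at least $\delta$. In the first case some vertex is marked with probability at least $\delta$, and we take this vertex.

In the second case, let $\nu(A)=\Pr[j_p=j,\ u_p\in A]$, and call $v$ \emph{heavy} if $\nu(N(v))\ge\delta/2$. With probability at least $\delta/2$, a random member has an arc $(u,v,j)$ with $v$ heavy. Let
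\[X=\{x:\varphi^*(x)=j,\ \nu(N(x))\ge\delta/4\},\qquad r=\lceil 8d/\delta\rceil.\]
If $|X|\ge r$, let $W$ consist of $r$ vertices of $X$. The measure $\theta$ of the vertices with at least $d$ neighbors in $W$ satisfies $r\theta+d\ge r\delta/4$. Thus $\theta\ge\delta/8$, as required. If $|X|<r$, then by Lemma~\ref{lem:vc} some set $Y$ of bounded size meets all sets $N(v)\setminus N(x)$ of measure at least $\delta/4$. Let $W=X\cup Y$. The $W$-class of a heavy vertex outside $W$ contains no vertex of color $j$. So no arc $(u,v,j)$ with $v$ heavy is active, as required.

By the minimax theorem, there is a distribution on sets $W$ of bounded size that kills each $P\in\cP$ with probability at least $\delta/8$. Consider the sets $\{W:W\text{ kills }P\}$ for $P\in\cP$. The trace of such a set on $W_1,\dots,W_N$ is determined by the colors of the arcs of $P$ and the $(W_1\cup\dots\cup W_N)$-classes of its vertices. By Lemma~\ref{lem:vc} there are polynomially many traces, so this system has bounded VC-dimension. The union of the members of a $(\delta/8)$-net kills all of $\cP$.
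\end{proof}

A \emph{series} is a long sequence of pairwise independent configurations of bounded size, each possibly supplemented by a bounded list of further vertices. Here \emph{long} means longer than a constant that suffices for the argument at hand. A position in these lists is a \emph{slot}, and $x_i$ is the vertex in slot $x$ of the $i$th term.

By Ramsey's theorem, we always assume that a series is \emph{homogeneous} in the following sense. All terms have the same format and the same arc colors. Membership of $x_i$ in any set under discussion does not depend on $i$. For each clique $K$ under discussion, whether $x_i$ and $y_k$ are equal, are adjacent, or lie in the same component of $G-K$ depends only on $x$, $y$ and the sign of $i-k$. When a proof introduces a new slot or clique, we pass to a homogeneous subsequence. This happens a bounded number of times. Lemma~\ref{lem:kill} thus takes the following form: \emph{a family of bounded configurations that contains no series is killed by a bounded set.}

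For slots $x,y$ we write $x\sim y$ if $x_i\sim y_i$, and $x\perp y$ if $x_i\not\sim y_k$ for all $i\ne k$. The two ends of an arc satisfy $x\perp y$. If $x\not\perp y$, then $x_i\sim y_k$ for all $i<k$ or for all $i>k$. No series consists of arcs inside a clique. So for each clique $K$ we can fix a bounded set $W_K$ such that no edge inside $K$ is $W_K$-active.

\subsection{Cherries and free sets}

A \emph{cherry at} a clique $K$ is a path $bac$, with an arc on each of its two edges, whose \emph{center} $a$ is in $K$ and whose \emph{leaves} $b,c$ are in different components of $G-K$. Its \emph{label} records the colors and directions of the arcs on $ab$ and on $ac$, so there are $4q^2$ labels. By (C2), any $m$ pairwise independent cherries at $K$ with the same label induce $S(mP_3^\circ)$.

A set $W$ \emph{isolates} a pendant set $D$ if no edge inside $N(D)$ is $W$-active and every $W$-cell meeting $D$ is contained in $N[D]$. If $D$ is a component of $G-K$, this holds whenever $W\supseteq W_K$ and $W$ kills all cherries at $K$ with a leaf in $D$.

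We call $D$ \emph{free} if it is isolated by a set of size at most $\kappa_1$, and we then fix such a set $W_D$. The constant $\kappa_1$ is chosen in Lemma~\ref{lem:few} or Lemma~\ref{lem:adh}. A free set $D$ is \emph{finished} if all $W_D$-cells meeting $D$ are known. The set $V$ is free, and by Lemma~\ref{lem:alg} it suffices to show that it is finished.

\begin{lemma}\label{lem:fin}
If $D$ is finished and $W$ is bounded, then every $W$-cell contained in $N[D]$ is known.
\end{lemma}
\begin{proof}
Each $(W\cup W_D)$-cell in it is a singleton or lies in a $W_D$-cell meeting $D$.
\end{proof}

\section{The first four families}\label{sec:four}

In this section we prove the following.

\begin{proposition}\label{prop:four}
If $H$ is one of $S(F_1),\dots,S(F_4)$, then every free set is finished.
\end{proposition}

Let $s=t+2$. In all four cases $G$ is $S(P_4+sP_3^\circ)$-free.

\subsection{Most components are free}

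\begin{lemma}\label{lem:x}
Let paths $b_i\bl{a_i}c_i$, for $0\le i\le 2s$, induce $S((2s+1)P_3^\circ)$. Let $x$ be a further vertex that is complete to $\{a_0,\dots,a_{2s}\}$ and anticomplete to $Z=\{b_i,c_i:i\ge1\}$. If some connected set $D$ satisfies $b_0\in D$, $x\in N(D)$ and $N[D]\cap(Z\cup\{c_0\})=\emptyset$, then $x\sim b_0$.
\end{lemma}
\begin{proof}
Suppose $x\not\sim b_0$. We find a $P_4$ that forms $S(P_4+sP_3^\circ)$ with $s$ of the given paths. If $x\sim c_0$, take $\bl{x}c_0\bl{a_0}b_0$.

Otherwise take a shortest path in $D$ from $b_0$ to a vertex $y$ with a neighbor $x'\in\{x,a_1,\dots,a_{2s}\}$, and let $p$ precede $y$ on it. No $a_i$ is in $D$, and $a_0\sim p,y$ by (C1). If $y$ is adjacent to $s$ of $a_1,\dots,a_{2s}$, take $\bl{y}p\bl{a_0}c_0$ and the paths with these centers. If not, take $\bl{x'}y\bl{a_0}c_0$ and $s$ paths whose centers are not adjacent to $y$.
\end{proof}

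\begin{lemma}\label{lem:few}
If $\kappa_1$ is a sufficiently large constant, then for every clique $K$ at most $8q^2$ components of $G-K$ are not free.
\end{lemma}
\begin{proof}
Suppose that $8q^2+1$ components are not free. Consider the configurations that consist, for each of these components, of a cherry at $K$ with its first leaf in that component. No set of size at most $\kappa_1-|W_K|$ kills them all, so they contain a series.

Three of the cherries in each term have the same label. Let one be $b'a'c'$. One of the other two, say $bac$, has $b$ in a component $D$ that contains neither $b'$ nor $c'$. Apply Lemma~\ref{lem:x} to $D$, the path $b_1a_1c_1$, the paths $b'_ka'_kc'_k$ with $3\le k\le 2s+2$, and $x=a_2$. We obtain $a_2\sim b_1$, a contradiction.
\end{proof}

We prove Proposition~\ref{prop:four} by induction. Let $D_0$ be a free set whose free proper subsets are all finished. Choose a family $\cD$ of pairwise disjoint and anticomplete free proper subsets of $D_0$ with $|\bigcup\cD|$ maximum. We call its elements \emph{members}, and put $Q=V\setminus\bigcup\cD$.

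\begin{lemma}\label{lem:members}
For every clique $K$, all but $8q^2+3$ of the components of $G-K$ that meet $N[D_0]$ are members, or are contained in a member that meets $K$. At most one member meets $K$.
\end{lemma}
\begin{proof}
The last statement is clear. Let $D^*$ be the member that meets $K$, if there is one. Discard the components that are not free, and the at most three components that meet $N(D_0)$, meet $N(D^*)$, or equal $D_0$. Any remaining component $D$ is a free proper subset of $D_0$. It is contained in $D^*$, or it is disjoint from and anticomplete to $D^*$.

In the latter case every member is contained in $D$ or anticomplete to $D$. We could replace the members inside $D$ by $D$, so by maximality they cover $D$. Since $D$ is connected, it is a member.
\end{proof}

\begin{lemma}\label{lem:y}
Let $bac$ be a series of cherries at a clique $K$ inside $N[D_0]$, and suppose that no member contains two of the vertices $b_i$. After passing to a subsequence, there is a clique $K'$ that contains all $a_i$, such that the $b_i$ lie in distinct components of $G-K'$, and these components are members.
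\end{lemma}
\begin{proof}
No component of $G-K$ contains both some $b_i$ and some $c_k$. Otherwise, by homogeneity and transitivity, it would contain $b_2$ and $c_2$.

Let $K'$ be given by (C4) for the set of all $b_i$. It contains at most one $b_i$, and at most one component of $G-K'$ meets $K$. So at least half of the $b_i$, less one, lie in components of $G-K'$ that avoid $K$. If such a component $D$ contains $b_i$, then $a_i\in K'$. Moreover $N[D]$ contains no $c_l$, and it misses many $b_l$. If $D$ also contained $b_k$ with $k\neq i$, then Lemma~\ref{lem:x} with $x=a_k$ would give $a_k\sim b_i$. So these components are distinct, and we conclude by Lemma~\ref{lem:members}.
\end{proof}

\subsection{Cells that cross a clique}

Fix a clique $K$, and a representative vertex in each member. A \emph{$\cD$-cherry} is a path $bac$, with an arc on each edge, such that $a\in Q$ and $b,c$ lie in different members. Let $N$ be a large constant depending only on $q$, and let $L=4N+1$ and $\ell=N(L+2)+2$.

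A \emph{web} is a configuration of at most $\ell$ arcs inside $N[D_0]$. It consists of a cherry at $K$, called the \emph{root}, and of further arcs that do not lie inside a member, and it is connected after contracting each member. Its marks are the representatives of the members that it meets. A web is \emph{bad} if one of its edges does not join $Q$ to a member, or if it contains $N$ pairwise independent $\cD$-cherries.

\begin{lemma}\label{lem:web}
There is no series of bad webs.
\end{lemma}
\begin{proof}
Suppose there is one. Because of the marks, no member meets two terms. Call a slot $b$ \emph{regular} if the $b_i$ lie in members that are components of $G-K_b$, for a single clique $K_b$.

By Lemma~\ref{lem:y}, both leaves of the root are regular, and its center is in $Q$. Suppose that $b$ is regular and that the web has edges $ba$ and $ac$, with $a$ and $c$ outside the member of $b$. Then $a_i\in K_b\cap Q$. Also $c_i\notin K_b$, because $a\perp c$. So $cab$ is a cherry at $K_b$, and $c$ is regular by Lemma~\ref{lem:y}. By connectivity, every edge of the web joins $Q$ to a regular slot.

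Since the webs are bad, each term contains at least $N/(4q^2)$ pairwise independent $\cD$-cherries with the same label. Discard the slots in $Q$ that the web joins to only one member. For each member that the web meets, add a slot $y$ holding a top of this member, and write $K_y$ for its clique. Let $T$ be the bipartite graph on the remaining slots $a$ in $Q$ and the new slots $y$, in which $ay$ is an edge if $a\sim y$ and $a\perp y$.

\begin{claim}\label{cl:top}
Let $bac$ and $b'a'c'$ be $\cD$-cherries of the web with the same label, possibly equal, and let $y$ be the top of the member of $b$. Then $a'\perp y$, and $a'\sim y$ implies $a'\sim b$.
\end{claim}
\begin{clproof}
We have $a'\perp b$ and $a'\perp c$, since the labels agree. So it suffices to show that $a'_k\sim y_i$ implies $a'_k\sim b_i$. This is clear if $a'_k=a_i$. Otherwise, note that $a'_k\in K_y$. Apply Lemma~\ref{lem:x} to $x=a'_k$, the member of $b_i$, the path $b_ia_ic_i$, and $2s$ paths $b_la_lc_l$ with $l\ne i,k$.
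\end{clproof}

In particular, each remaining edge of the web gives an edge of $T$, and $T$ is connected.

\begin{claim}\label{cl:paths}
The ends $x,x'$ of every induced $P_4$ in $T$ satisfy $x\not\perp x'$. The graph $T$ has no induced $P_6$.
\end{claim}
\begin{clproof}
If $x\perp x'$, then $s+1$ terms give $S((s+1)P_4)$, which contains $H$. An induced $P_6$ contains induced five-vertex paths of both kinds. In the copies below, all indices with different names are distinct, and $r$ ranges over $t$ values.

First take an induced path $a\,y\,a'y'a''$. Since $a''\not\perp y$ and $a\not\perp y'$, we can choose indices with $a''_k\sim y_i,y_l$ and $a_{k'}\sim y'_{i'},y'_{l'}$. We obtain the following copies, whose black vertices lie in $K_y$:
\begin{align*}
F_1:&\quad y_r\bl{a'_r}y'_r;\\
F_2:&\quad \bl{a'_i}y_i\bl{a''_k}y_l,\qquad \bl{a'_r}y'_r;\\
F_3:&\quad \bl{a'_i}y_i\bl{a''_k}y_l,\qquad y'_{i'}\bl{a_{k'}}y'_{l'},\qquad \bl{a'_r}.
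\end{align*}
Next take an induced path $y\,a\,y'a'y''$. Choose indices such that $y''_k$ and $y''_{k'}$ are both adjacent to $a_i$ and $a_l$, and $a'_k\sim y_{i'},y_{l'}$. The slots $a,a'$ lie in $K_{y'}$, and we obtain
\[F_4:\quad y'_i\bl{a_i}y''_{k'}\bl{a_l},\qquad y_{i'}\bl{a'_k}y_{l'},\qquad\bl{y''_k},\qquad y'_r.\qedhere\]
\end{clproof}

For a label $\lambda$, let $T_\lambda$ be the subgraph of $T$ induced by the centers of the $\cD$-cherries of the web with label $\lambda$, and by the tops of the members of their first leaves. By Claims~\ref{cl:top} and~\ref{cl:paths}, it has no induced $P_4$. So its components are complete bipartite, and we call them \emph{$\lambda$-clusters}. By Claim~\ref{cl:top}, independent $\cD$-cherries with label $\lambda$ have their centers in different $\lambda$-clusters. Hence there are at least $N/(4q^2)$ clusters.

No vertex $x$ of $T$ has neighbors $u,u'$ in two different $\lambda$-clusters. Otherwise a neighbor $w$ of $u$ in its cluster gives an induced path $wuxu'$ with $w\perp u'$. Each cluster is covered by the neighborhoods of two of its vertices, so it meets at most $8q^2$ clusters.

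The union of all clusters is connected. As $N$ is large, this union contains a long shortest path. The path has at most three vertices in any cluster. So its vertices induce a large connected subgraph of $T$ with maximum degree at most $12q^2$. This subgraph contains an induced $P_6$, contrary to Claim~\ref{cl:paths}.
\end{proof}

\begin{lemma}\label{lem:cross}
For every clique $K$ there is a bounded set $W_K^+\supseteq W_K\cup W_{D_0}$ such that every $W_K^+$-cell that lies in $N[D_0]$ and meets two components of $G-K$ is known.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:web}, a bounded set $W_1$ kills all bad webs. Let $W_K^+$ be the union of $W_1$, $W_K$, $W_{D_0}$, and the sets $W_D$ for the members $D$ with a representative in $W_1$. Let $C$ be a cell as in the statement. It contains an alive cherry at $K$, which we use as the root. If $C$ meets a member with a representative in $W_1$, then $C$ is known by Lemma~\ref{lem:fin}. Otherwise no web formed by active arcs in $C$ is bad.

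Take the graph of active edges on $C$, and identify the vertices inside each member. Suppose that it has a shortest path of length $L$ starting at the center of the root. With the root this path forms a web, so it alternates between $Q$ and members. Its $\cD$-cherries centered at positions $4,8,\dots,4N$ are pairwise independent by~\eqref{eq:ind}. Then the web is bad, a contradiction.

Therefore any active edge of $C$ that is not inside a member, and any $N$ alive $\cD$-cherries in $C$, can be joined to the root to form a web. It follows that $C$ has no active edge inside $Q$, and no $N$ pairwise independent alive $\cD$-cherries. By Lemma~\ref{lem:kill}, a bounded superset of $W_K^+$ kills all $\cD$-cherries in $C$. It splits $C$ into singletons and cells contained in $N[D]$ for members $D$. These are known by Lemma~\ref{lem:fin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
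Let $\kappa_2\ge\kappa_1$ bound the sizes of the sets $W_K^+$. We show by induction on $|D|$ that, for every pendant set $D\subseteq D_0$ and every $W$ with $|W|\le\kappa_2$, each $W$-cell $C\subseteq N[D]$ is known. The case $D=D_0$ shows that $D_0$ is finished.

Let $K$ consist of $N(D)$ and a top of $D$. It suffices to show that each $(W\cup W_K^+)$-cell $C'\subseteq C$ is known. If $C'\subseteq K$, then it is a singleton. Otherwise it meets a component $D'\subsetneq D$ of $G-K$. The $W_K^+$-cell containing $C'$ lies in $N[D_0]$. If this cell meets a second component of $G-K$, it is known by Lemma~\ref{lem:cross}. If not, it lies in $N[D']$ and is known by induction.
\end{proof}

\section{The last two families}\label{sec:two}

\begin{proposition}\label{prop:two}
If $H$ is $S(F_5)$ or $S(F_6)$, then $V$ is finished.
\end{proposition}

In this section $K$ is a maximal clique, and all cherries are at $K$. Both $F_5$ and $F_6$ are contained in $P_6+(t+2)P_2$, so $G$ is $S(P_6+(t+2)P_2)$-free.

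\subsection{Series of cherries}

Slots $b,a,c$ of a series form a \emph{fork} if $a\perp b$, $a\perp c$, and $b_ia_ic_i$ is a path with $a_i\in K$ whose ends lie in different components of $G-K$. Every cherry in a series is a fork.

\begin{lemma}\label{lem:fork}
Let $bac$ be a fork. No vertex is adjacent to all $a_i$, to two of the $b_i$, and to no $c_i$. Consequently, a slot $x$ in $K$ satisfies $x\perp b$ if and only if $x\perp c$.
\end{lemma}
\begin{proof}
If such a vertex $v$ is adjacent to $b_i$ and $b_k$, then $\bl{a_i}b_i\bl{v}b_k\bl{a_k}c_k$ and the edges $\bl{a_r}c_r$ give $S(P_6+(t+2)P_2)$. If $x\not\perp b$ and $x\perp c$, apply this to the first or the last $x_l$ and the remaining terms.
\end{proof}

\begin{lemma}\label{lem:path}
Let $\bl{a_0}c_0,\dots,\bl{a_h}c_h$ induce $S((h+1)P_2)$, where $h\ge t+3$. Let $z$ be a further vertex, adjacent to all $a_i$ and to no $c_i$, and let $R=\{z,c_1,\dots,c_h\}$.
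\begin{enumerate}[(i)]
\item Let $pyx$ be an induced path anticomplete to $R$, such that $a_1$ is adjacent to $y$ and $x$ but not to $p$. If $a_0$ is complete to this path, then $G$ contains $S(F_5)$. If $a_2$ is adjacent to $y$ and $x$ but not to $p$, then $G$ contains $S(F_6)$.
\item Let $b\cdots py$ be an induced path anticomplete to $R\cup\{c_0\}$, possibly with $p=b$. Suppose that, among the $a_i$, the vertex $b$ is adjacent to $a_0$ only, and $y$ is adjacent to all. Then $p$ is adjacent to $a_0$ only.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $F_5$ take $\bl{y}p\bl{a_0}z\bl{a_1}c_1$ and $\bl{x}$. For $F_6$ take $c_1\bl{a_1}z\bl{a_2}c_2$, $\bl{y}p$ and $\bl{x}$. The isolated white vertices are $c_4,\dots,c_{t+3}$.

(ii) By (C1), $a_0$ is complete to the path. Let $w$ be its first vertex with a neighbor among $a_1,\dots,a_h$, say $a_1$. Suppose that $w\ne y$. By (C1), the successor of $w$ is adjacent to every $a_i$ that is adjacent to $w$. Applying (i) to $w$ and its two neighbors on the path gives $S(F_5)$. It also gives $S(F_6)$ if $w$ has a neighbor among $a_2,\dots,a_h$. If $w$ has none, then $S(F_6)$ is formed by $c_0\bl{a_0}w\bl{a_1}c_1$, $\bl{a_2}c_2$, $\bl{a_3}$ and $c_4,\dots,c_{t+3}$. So $G$ contains $H$, a contradiction.
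\end{proof}

\begin{lemma}\label{lem:adh}
In a series of cherries $bac$, the $b_i$ lie in distinct components of $G-K$. Hence all components of $G-K$ are free, if $\kappa_1$ is a sufficiently large constant.
\end{lemma}
\begin{proof}
Otherwise all $b_i$ lie in one component $D$, which contains no $c_i$. Let $y$ be a top of $D$. Since $K$ is maximal, there is a vertex $z\in K\setminus N(D)$. By Lemma~\ref{lem:fork}, it is adjacent to no $c_i$. Let $p_i$ be the neighbor of $y$ on an induced path from $b_i$ to $y$ in $D$. By Lemma~\ref{lem:path}(ii), $pac$ is a fork. The vertex $y$ now contradicts Lemma~\ref{lem:fork}.
\end{proof}

By homogeneity, if the terms of a series consist of cherries, then no component of $G-K$ meets two terms.

A \emph{link} is a pair of cherries $bac$ and $b'a'c'$, with the leaves named so that $b$ and $b'$ lie in the same component $D$ of $G-K$. For each link we fix a \emph{connector}, which is a common neighbor of $a$ and $a'$. It is one of the four leaves if possible. Otherwise it is a common neighbor $y\in D$ with $N_K(y)$ minimal under inclusion; one exists by (C3). We count the connector among the vertices of the link.

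\begin{lemma}\label{lem:link}
In a series of links, $x\perp w$ whenever $x$ is a center and $w$ is a leaf or the connector.
\end{lemma}
\begin{proof}
Call a slot $w$ outside $K$ \emph{good} if $w\sim a,a'$ and $w\perp a,a'$. A good slot forms a fork with $a$ and one of $b,c$, and also with $a'$ and one of $b',c'$. So if a good slot exists, then Lemma~\ref{lem:fork} gives the statement for all four leaves.

\begin{claim}\label{cl:below}
Let $y$ be a slot in the component of $b$, with $y\sim a,a'$ and $y\not\perp a$. Then there is a slot $p$ in that component with $p\sim y,a$, $p\perp a$ and $N_K(p_i)\subsetneq N_K(y_i)$. If $y\perp a'$, then $p$ is good.
\end{claim}
\begin{clproof}
Reversing the series if necessary, assume that $y_i\sim a_k$ for all $k<i$. Let $p_i$ be the neighbor of $y_i$ on an induced path from $b_i$ to $y_i$ in $G-K$. Apply Lemma~\ref{lem:path}(ii) with $a_ic_i$ as the edge $a_0c_0$, with the edges $a_kc_k$ for $k<i$, and with $z=y_l$ for some $l>i$. We get $p_i\sim a_i$, and $p_i\not\sim a_k$ for $k<i$. So $N_K(p_i)\subsetneq N_K(y_i)$ by (C2). For $k>i$, either $y_i\not\sim a_k$ or the symmetric argument applies. Thus $p\perp a$.

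If $y\perp a'$, then $p\perp a'$, and $c\perp a'$ by Lemma~\ref{lem:fork}. If moreover $p\not\sim a'$, then Lemma~\ref{lem:path}(i), applied to the path $p_iy_ia'_i$, gives both $S(F_5)$ and $S(F_6)$.
\end{clproof}

If $b'\sim a$, then $b'$ is good, or Claim~\ref{cl:below} with $y=b'$ gives a good slot. The connector is a leaf in this case, so we are done. By symmetry we may assume that $b'\not\sim a$ and $b\not\sim a'$.

Let $y_i$ be a common neighbor of $a_i,a'_i$ in the component of $b_i$ with $N_K(y_i)$ minimal. We take the connector unless it is a leaf. If $y\perp a$ or $y\perp a'$, then $y$ is good by Claim~\ref{cl:below} and minimality, and we are done. So assume that $y\not\perp a$ and $y\not\perp a'$. Claim~\ref{cl:below} gives slots $p$ for $a$ and $p'$ for $a'$. By minimality $p\not\sim a'$ and $p'\not\sim a$, and so $p\not\sim p'$ by (C2).

If $p\perp a'$, then $c\perp a'$ by Lemma~\ref{lem:fork}. If in addition $c\sim a'$, then $c$ is a good leaf and we are done. We show that all remaining cases, up to symmetry, give a copy of $H$. The index $r$ ranges over $t$ unused values.

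\smallskip\noindent\textbf{Case 1.} $H=S(F_6)$.
Suppose that $p'\not\perp a$, say $p'_i\sim a_k$ for all $k<i$. Then also $y_i\sim a_k$ for all $k<i$. Lemma~\ref{lem:path}(i), applied to the path $p_iy_ip'_i$ with $z=y_l$ for some $l>i$, gives $H$. So $p'\perp a$, and symmetrically $p\perp a'$. Choose $k,k'\ne i$ with $y_i\sim a'_k,a'_{k'}$. Then $H$ is formed by
\[c_i\bl{a_i}p_i\bl{y_i}p'_i,\qquad \bl{a'_k}p'_k,\qquad\bl{a'_{k'}},\qquad c_r.\]

\noindent\textbf{Case 2.} $H=S(F_5)$, $p\perp a'$ and $c\not\sim a'$.
Choose $k\ne i$ with $y_i\sim a'_k$. Then $H$ is formed by
\[c_i\bl{a_i}p_i\bl{y_i}p'_i\bl{a'_i},\qquad\bl{a'_k},\qquad c_r.\]

\noindent\textbf{Case 3.} $H=S(F_5)$, $p\not\perp a'$ and $p'\not\perp a$.
If $p_i\sim a'_k$ for all $i\ne k$, then $H$ is formed by
\[\bl{a'_3}p_1\bl{a'_2}p_3\bl{a'_1}p'_1,\qquad\bl{y_4},\qquad p'_r.\]
The same argument applies to $p'$ and $a$. So we may assume that $p_i\sim a'_k$ exactly when $k<i$, and that $p'_l$ is adjacent to the $a_i$ on exactly one side of $l$. Choose indices $r<k<i_0<i_1<l<i_2<i_3$. The vertex $p'_l$ is adjacent to exactly one end of $\bl{a_{i_1}}p_{i_1}\bl{a'_k}p_{i_2}\bl{a_{i_2}}$, so it extends this path to $P_6$. To obtain $H$, add the one of $\bl{a_{i_0}},\bl{a_{i_3}}$ that is not adjacent to $p'_l$, and the vertices $p_r$.
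\end{proof}

\subsection{Graphs of links}

A \emph{link graph} is a graph $\Pi$ whose vertices are cherries and whose edges are links. We identify a cherry with its reverse. Let $U(\Pi)\subseteq V$ be the set of all vertices of the links of $\Pi$. We call $\Pi$ \emph{clean} if $G[U(\Pi)]$ has no induced $S(P_6)$ with its black vertices in $K$ and its white vertices outside $K$.

Let $B$ be the bipartite graph formed by the edges of $G$ between $K$ and $V\setminus K$. Each link is connected in $B$. Two vertex sets \emph{touch} if an edge of $B$ joins them. By Lemma~\ref{lem:link} there is a constant $m_0$ such that
\begin{equation}\label{eq:touch}
\text{among any $m_0$ pairwise independent links, some two do not touch.}
\end{equation}

\begin{lemma}\label{lem:clean}
For bounded $\ell$, there is a bounded set $W$ such that every connected link graph with at most $\ell$ edges, all of them $W$-alive, is clean.
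\end{lemma}
\begin{proof}
Otherwise there is a series of connected link graphs that are not clean. Let $x$ be any center. It satisfies $x\perp w$ for its own leaves $w$. By Lemma~\ref{lem:link}, each connector forms a fork with each center of its link and a leaf of that center. So Lemma~\ref{lem:fork} and connectivity give $x\perp w$ for all leaves and connectors $w$. The copy of $S(P_6)$ in one term, with one cherry edge from each of $t+2$ other terms, forms $S(P_6+(t+2)P_2)$.
\end{proof}

\begin{lemma}\label{lem:dom}
Every clean connected link graph $\Pi$ with at least one edge has a link that touches all cherries of $\Pi$.
\end{lemma}
\begin{proof}
Suppose not, and let $B'=B[U(\Pi)]$. Choose a cherry $\omega=b^*a^*c^*$ of $\Pi$ and a component $C$ of $B'-N_{B'}[\omega]$ that contains a cherry of $\Pi$, with $|C|$ maximum.

\begin{claim}\label{cl:module}
Every $v\in N_{B'}(C)$ has a $B'$-neighbor in every cherry contained in $C$.
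\end{claim}
\begin{clproof}
The vertex $v$ has a $B'$-neighbor in $\omega$. First let $v\notin K$, so $v\sim a^*$. We may assume that $b^*$ and $v$ lie in different components of $G-K$. If $v$ is not complete to $C\cap K$, then $C$ contains a path $aya'$ with $a,a'\in K$, $v\sim a$ and $v\not\sim a'$. By (C2), $b^*\bl{a^*}v\bl{a}y\bl{a'}$ is an induced $S(P_6)$, which is impossible.

Now let $v\in K$, say $v\sim b^*$, and let $Y=N_{B'}(v)\cap C$. Suppose that $y\in Y$ and $y'\in C\setminus K$ are non-adjacent in $G$ and have a common neighbor $a\in C\cap K$. Then $y'\in Y$, as otherwise $\bl{a^*}b^*\bl{v}y\bl{a}y'$ is an induced $S(P_6)$.

It follows that $Y$ dominates $C\cap K$. If it does not, then some $y'\in C\setminus(K\cup Y)$ is adjacent both to an undominated vertex of $C\cap K$ and to a neighbor in $C\cap K$ of some $y\in Y$. Then $y\not\sim y'$ by (C2), a contradiction. So the center of any cherry in $C$ has a neighbor $y\in Y$. One of its leaves lies in a different component of $G-K$ from $y$, and this leaf is in $Y$.
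\end{clproof}

Since $\Pi$ is connected, it has a link $\lambda$ with exactly one of its two cherries contained in $C$. This link contains a vertex $v\in N_{B'}(C)$. Let $\omega'$ be a cherry of $\Pi$ that does not touch $\lambda$. By Claim~\ref{cl:module}, $\omega'$ has no vertex in $N_{B'}(C)$. By the same claim applied to $v$, it is not contained in $C$. So $\omega'$ avoids $N_{B'}[C]$. Then $C\cup\lambda$ is connected in $B'-N_{B'}[\omega']$, contrary to the choice of $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Consider $V$ and the components of $G-K$ for all maximal cliques $K$. These sets are free by Lemma~\ref{lem:adh}. We show by induction on $|D_0|$ that each such set $D_0$ is finished.

Let $K$ be a maximal clique that contains $N(D_0)$ and a top of $D_0$. The components of $G-K$ that meet $D_0$ are finished by induction. Put $L=2^{4m_0}$, and let $W\supseteq W_K\cup W_{D_0}$ be a bounded set as in Lemma~\ref{lem:clean} for $\ell=6L+6$. It suffices to show that all $W$-cells in $N[D_0]$ are known. For any bounded superset of $W$, a cell in $N[D_0]$ without an alive cherry meets at most one component of $G-K$. Such a cell is a singleton or is known by Lemma~\ref{lem:fin}.

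Let $\Lambda$ be the graph of all $W$-alive cherries in $N[D_0]$ and all links between them.

\begin{claim}\label{cl:allclean}
Every component of $\Lambda$ is clean.
\end{claim}
\begin{clproof}
Two cherries joined by an active edge are at distance at most two in $\Lambda$. Indeed, the edge does not lie inside $K$. If it joins two leaves, then the cherries form a link. If it joins a center to a leaf, then it extends to an alive cherry that shares a leaf with each of them.

Suppose that $\Lambda$ has a shortest path with $L$ edges. This path is clean. Delete a link given by Lemma~\ref{lem:dom}, keep the longer remaining subpath, and repeat. We obtain $4m_0$ links that pairwise touch. Taking every fourth of them along the path gives $m_0$ pairwise independent links, by~\eqref{eq:ind}. This contradicts~\eqref{eq:touch}. So any six links in a component of $\Lambda$ lie in a connected subgraph with at most $\ell$ edges, and the claim follows.
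\end{clproof}

We define \emph{parts} recursively. The components of $\Lambda$ are parts. If a part has an edge, delete from it a link given by Lemma~\ref{lem:dom}. The one or two resulting components are again parts, called its \emph{children}.

For a part $\Pi$, let $\Delta(\Pi)$ be the set of links deleted at its proper ancestors. Then $\Pi$ is a component of $\Lambda-\Delta(\Pi)$. The links in $\Delta(\Pi)$ pairwise touch, because each touches all that are deleted after it. By~\eqref{eq:touch} and Lemma~\ref{lem:kill}, some bounded set $W_\Pi\supseteq W$ kills all of $\Delta(\Pi)$, however deep $\Pi$ lies in the recursion. For a component of $\Lambda$ we take $W_\Pi=W$.

We show, from the bottom up, that every $W_\Pi$-cell $C$ containing a $W_\Pi$-alive cherry of $\Pi$ is known. A path of active edges can move between components of $G-K$ only along alive cherries. So the alive cherries in $C$ induce a connected subgraph of $\Lambda$. Its links are alive, and hence they are not in $\Delta(\Pi)$. Thus all alive cherries in $C$ belong to $\Pi$.

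If $\Pi$ is a single cherry, then adding its vertices to $W_\Pi$ splits $C$ into cells without alive cherries. Otherwise, add to $W_\Pi$ the sets $W_{\Pi'}$ of the children $\Pi'$. Each resulting cell in $C$ either has no alive cherry, or lies in a $W_{\Pi'}$-cell that contains an alive cherry of a child $\Pi'$. So all these cells are known, and hence $C$ is known. Applying this to the components of $\Lambda$ completes the proof.
\end{proof}

Lemma~\ref{lem:alg} and Propositions~\ref{prop:four} and~\ref{prop:two} prove the first statement of Theorem~\ref{thm:chordal}.

\section{Lower bounds}\label{sec:hard}

Call a graph class \emph{hard} if some fixed \textsc{$D_q$-partitioning} problem is NP-complete on it. When we describe $D_q$, every entry that is not mentioned is $\mathbb N$. The index $\gamma$ ranges over $\{1,2,3\}$. We reduce from two NP-complete problems, whose instances we may assume to be large:
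\begin{itemize}
\item $3$-edge-coloring of cubic graphs~\cite{Holyer};
\item deciding, for a cubic bipartite graph with sides $X$ and $Y$, whether some subset of $X$ contains exactly one neighbor of each vertex of $Y$~\cite{Gonzalez}.
\end{itemize}

\subsection{Chordal graphs}

For $g\ge1$, subdivide each edge of a cubic graph $2g+1$ times. The result is bipartite. Call the side that contains the original vertices \emph{red}, and the other side \emph{blue}.

\begin{lemma}\label{lem:h1}
For every $g$, the three classes obtained from these graphs by turning the red side, the blue side, or each of the two sides into a clique are hard.
\end{lemma}
\begin{proof}
Use red colors $*,r_\gamma$ and blue colors $b_\gamma$. A vertex colored $*$ has exactly one neighbor of each blue color. A vertex colored $r_\gamma$ has one or two neighbors colored $b_\gamma$, and none of another blue color. A vertex colored $b_\gamma$ has one or two neighbors colored $r_\gamma$, at most one colored $*$, and none of another red color.

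Suppose that each vertex has a color of its own side. Then $*$ appears exactly on the original vertices, and $\gamma$ is constant along each subdivided edge. So the solutions correspond to $3$-edge-colorings. It remains to force the sides.

If only one side is a clique, forbid edges between colors of the other side. Also require each color of the clique side to have at least four neighbors with the color of index $1$ of that side. The vertices of the independent side have degree at most three, so they get colors of their side. Every clique vertex is adjacent to one of them, so it also gets a color of its side.

If both sides are cliques, then each has three vertices of one color. So each clique uses only red or only blue colors, and the lower bounds force both kinds to occur. If the two kinds were exchanged, no vertex could be colored $*$, and the original vertices would violate their constraints.
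\end{proof}

For the second class, let $K$ be the vertex set of a cubic graph, and replace each edge $uv$ by a path $u\,b\,m_1m_2m_3\,b'v$. Let $M$ be the set of all vertices $m_i$, and $B$ the set of all vertices $b,b'$. Turn $K$ into a clique and make it complete to $M$. The resulting graph is chordal: the vertices of $B$ are simplicial, and the rest is the join of a clique and a forest.

\begin{lemma}\label{lem:h2}
This class is hard.
\end{lemma}
\begin{proof}
Use colors $*,\beta_\gamma,\mu_\gamma$. A vertex colored $*$ has exactly one neighbor of each color $\beta_\gamma$. A vertex colored $\beta_\gamma$ has exactly two neighbors, colored $*$ and $\mu_\gamma$. A vertex colored $\mu_\gamma$ has at most two neighbors colored $\mu_\gamma$, and none colored $\mu_{\gamma'}$ with $\gamma'\ne\gamma$.

By degrees, the colors $\beta_\gamma$ occur only on $B$, and hence $*$ occurs only on $K$. So all of $M$ has colors $\mu_\gamma$, all of $K$ has color $*$, and all of $B$ has colors $\beta_\gamma$. The solutions correspond to $3$-edge-colorings.
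\end{proof}

For the third class, take a cubic bipartite graph with sides $X,Y$ of size $n$. Partition its edges into three perfect matchings, and subdivide each edge four times. The vertices fall into fourteen \emph{layers} of size $n$: the sets $X$ and $Y$, and one layer for each matching and each position on its subdivided edges. The layers form a bipartite graph $\Gamma$ of girth ten, consisting of three paths of length five from $X$ to $Y$. Adjacent layers are joined by a perfect matching.

Call the seven layers on the side of $X$ black, and the other seven white. Make each black layer complete to each white layer that is not adjacent to it in $\Gamma$. Finally, turn the union of the black layers into a clique.

\begin{lemma}\label{lem:h3}
This class is hard. The bipartite graph between the black and the white vertices contains neither $P_3^\bullet+P_3^\circ+P_2$ nor $P_3^\bullet+P_3^\circ+P_1^\bullet+P_1^\circ$ as an induced subgraph.
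\end{lemma}
\begin{proof}
Use colors $(Z,0)$ and $(Z,1)$ for the layers $Z\ne Y$, and colors $(Y,\gamma)$. A color is black or white according to its layer. The constraints are the following.
\begin{itemize}
\item No two vertices with white colors are adjacent.
\item For adjacent layers $Z,Z'\ne Y$, a vertex colored $(Z,i)$ has exactly one neighbor colored $(Z',i)$, and none colored $(Z',1-i)$.
\item For each neighbor $Z$ of $Y$, a vertex colored $(Y,\gamma)$ has exactly one neighbor colored $(Z,i)$ and none colored $(Z,1-i)$. Here $i=1$ if and only if $Z$ is the $\gamma$th neighbor of $Y$. A vertex with a color of $Z$ has at most one neighbor of each color $(Y,\gamma)$.
\item If $Z$ is black, and $Z'\ne Y$ is white and not adjacent to $Z$, then a vertex with a color of $Z$ has at least two neighbors colored $(Z',0)$.
\end{itemize}
Solutions of the original instance correspond to valid colorings in which each vertex has a color of its own layer. Consider any valid coloring, and let $V_Z$ be the set of vertices with a color of $Z$.

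At most one clique vertex has a white color. By the last constraint, all white vertices then have white colors, and hence all black vertices have black colors. By the second constraint, the sets $V_Z$ with $Z\ne Y$ have equal size. Counting each side shows that all fourteen sets $V_Z$ have size $n$.

If $Z$ and $Z'$ are adjacent, then each vertex of $V_Z$ has at most three neighbors in $V_{Z'}$. The set $V_Z$ has four vertices in some layer $A$, so $V_{Z'}$ lies in layers adjacent to $A$. Suppose that $V_Z$ also meets a layer $A'\ne A$. Then all but three vertices of $V_{Z'}$ lie in the unique common neighbor of $A$ and $A'$. Using two neighbors $Z'$ of $Z$ gives $2(n-3)\le n$, which is false. So the sets $V_Z$ are the layers, up to an automorphism of $\Gamma$ that preserves its sides. Such an automorphism fixes $X$ and $Y$, and we obtain a solution of the original instance.

For the second statement, suppose that $x_1y_1x_2$, $y_2x_3y_3$ and $\{x_4,y_4\}$ are pairwise anticomplete in the bipartite graph, where the $x_i$ are black and the $y_i$ are white. Write $[v]$ for the layer of $v$. Non-adjacent vertices on opposite sides lie in adjacent layers.

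If $[y_2]\ne[y_3]$, then $[x_1]=[x_2]=[x_4]$. The vertex $y_1$ has two neighbors and a non-neighbor in this layer, which is impossible. So $[y_2]=[y_3]$, and symmetrically $[x_1]=[x_2]$. Therefore $[y_2][x_3]$ and $[x_1][y_1]$ are not edges of $\Gamma$. Now $[y_2][x_1][y_4][x_3]$ and $[y_2][x_4][y_1][x_3]$ are paths in $\Gamma$, and by the girth they coincide. This makes $[x_1][y_1]$ an edge, a contradiction.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:chordal}]
Suppose that the class of $H$-free chordal graphs is not hard. Then $H$ is an induced subgraph of some graph in each of the hard classes of chordal graphs above. In particular $H$ is split. Write $H=S(F)$, where the black side $C$ is a maximum clique, and let $I$ be the white side. No vertex of $I$ is complete to $C$. We show that $F$ is contained in one of $F_1,\dots,F_6$.

Any other split partition of $H$ arises by moving a black vertex that is isolated in $F$ to the other side, or by exchanging two twins. So if $H$ is an induced subgraph of $S(F')$, then $F$, with at most one isolated black vertex removed, is an induced subgraph of $F'$. The two split classes of Lemma~\ref{lem:h1}, with $g>|V(H)|$, now show that $F$ is a disjoint union of paths. If no white vertex has degree two, then $F$ is contained in $F_1$. So we may assume that one has, and hence $|C|\ge3$.

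Embed $H$ in a graph from Lemma~\ref{lem:h2}. If $C\subseteq K\cup M$, then $I\cap K=\emptyset$. First let $|C|=3$. Then $C\not\subseteq K$, because some white vertex has degree two. If $C$ meets $B$, then that vertex is isolated in $F$. Otherwise $C$ meets $M$, and a vertex of $C\cap M$ has at most one neighbor in $I$. So some black vertex has degree at most one in $F$. Apart from isolated white vertices, $F$ is then contained in $P_6$, $P_5^\circ+P_2$ or $P_4+P_3^\circ$, and we are done.

Now let $|C|\ge4$. By symmetry, $C\subseteq K\cup\{m_1,m_2\}$ for one of the paths $b\,m_1m_2m_3b'$. Suppose that $I$ contains a vertex $w\in M$. It has degree at most two in $F$. So $C=\{a,a',m_1,m_2\}$ with $a,a'\in K$, and the neighbors of $w$ in $F$ are $a$ and $a'$. Since $F$ has no cycle, $w$ is the only vertex of $I\cap M$. Hence $m_2$ is isolated in $F$, and $b$ is the only possible neighbor of $m_1$ in $F$. Thus $F$ is contained in $F_5$ or $F_6$.

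Finally let $I\subseteq B$. Then $b$ is the only white vertex of degree two, and $m_1$ has degree one. So one component of $F$ is $P_3^\bullet$ or $P_4$, and the others are contained in $P_3^\circ$. If none of the others equals $P_3^\circ$, then $F$ is contained in $F_2$. Otherwise remove the first component and one component $P_3^\circ$. By Lemma~\ref{lem:h3}, the remainder contains neither $P_2$ nor $2P_1^\bullet+P_1^\circ$. So $F$ is contained in $F_3$ or $F_4$.
\end{proof}

\subsection{Co-comparability graphs}

We use the \emph{column-clique grids} of~\cite{KKST}, which are the Cartesian products of a complete graph and a path. Their \emph{columns} are cliques and their \emph{rows} are paths. They are co-comparability graphs~\cite{KKST}.

\begin{proof}[Proof of Theorem~\ref{thm:cocomp}]
If $V(H)$ is not the union of two cliques, then the theorem follows from the third class of Lemma~\ref{lem:h1}. Otherwise partition $V(H)$ into two cliques, with the first as large as possible. Suppose that $H$ is an induced subgraph of a column-clique grid. Every triangle lies in a column, so the edges between the two cliques form a matching. Then $H$ is an induced subgraph of some $K_t\mat K_t$, contrary to the assumption. It therefore suffices to show that the induced subgraphs of column-clique grids form a hard class.

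Given a cubic graph on $\{1,\dots,n\}$, use columns $1,\dots,4n+3$. Place the following objects in different rows: a path from column $4i$ to column $4k$ for each edge $ik$, a single vertex in each column $4i$, and seventeen paths through all columns.

There are sixteen colors. The colors $(\rho,\gamma)$ have \emph{phase} $\rho\in\{0,1,2,3\}$, and the colors $e_\gamma$ and $o$ have phase $0$. The constraints are the following.
\begin{itemize}
\item A vertex has at most one neighbor of each color whose phase differs from its own. Adjacent vertices of different phases have the same $\gamma$, and neither is colored $o$.
\item Each of the colors $e_1,e_2,e_3,o$ forms an independent set.
\item A vertex colored $(0,\gamma)$ or $(2,\gamma)$ has neighbors colored $(1,\gamma)$ and $(3,\gamma)$. A vertex colored $(1,\gamma)$ or $(3,\gamma)$ has a neighbor colored $(2,\gamma)$.
\end{itemize}
A $3$-edge-coloring gives a solution. The phase of a vertex is its column number modulo four, the single vertices get $o$, the ends of the path of an edge of color $\gamma$ get $e_\gamma$, and the seventeen long paths use $\gamma=1$.

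Conversely, consider a solution. Each column repeats a color, so all its vertices have the same phase. The single vertex forces column $4i$ to have phase $0$. This column contains a vertex colored $(0,\gamma)$. Hence columns $4i\pm1$ have odd phase, and columns $4i\pm2$ have phase $2$. So $\gamma$ is constant along the path of each edge. The three path ends in column $4i$ can be colored neither $(0,\gamma)$ nor $o$. They are therefore colored $e_1,e_2,e_3$, and we obtain a $3$-edge-coloring.
\end{proof}

\subsection{Unbounded mim-width}

A \emph{branch-decomposition} of $G$ is a subcubic tree whose leaves are the vertices of $G$. Each edge of the tree defines a cut of $G$. The \emph{mim-width} of $G$ is the least $w$ such that, for some branch-decomposition, the bipartite graph across each of these cuts has no induced matching of size $w+1$.

\begin{proposition}
The class of $S(3P_3^\circ)$-free split graphs has unbounded mim-width.
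\end{proposition}
\begin{proof}
We use the deletion method of Erd\H{o}s and Hajnal~\cite{EH}. Fix $m\ge2$, and take $n$ black and $n$ white vertices, with $n$ large. Choose $Cn$ random \emph{blocks}, each with $m$ vertices on each side, where $C$ is large in terms of $m$. By the Chernoff bound and a union bound, with high probability every set with at least $n/3$ vertices on each side contains at least $n$ blocks. The expected number of cycles of length at most six in this hypergraph is bounded independently of $n$. Deleting one block from each such cycle leaves a hypergraph of girth at least seven in which every such set still contains a block.

Let $F$ be complete bipartite, except that each block induces a perfect matching. In a copy of $3P_3^\circ$, the three centers and one leaf of each form a $6$-cycle of non-edges. By the girth, this cycle lies in one block, and it is the same block for all choices of leaves. This is impossible, as a block induces a matching. The graph $S(3P_3^\circ)$ has a unique split partition, so $S(F)$ does not contain it.

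Every branch-decomposition of $S(F)$ has a cut with at least $n/3$ black vertices on each side. One side contains at least $n/2$ white vertices. So the cut separates the black vertices of some block from its white vertices, and the mim-width is at least $m$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have determined all graphs $H$ for which every LC-VSVP problem is tractable on $H$-free chordal graphs, or on $H$-free co-comparability graphs. For the new classes we have not determined the exponent. The lower bound of~\cite{GMSST} carries over to $S(F_1)$ and $S(F_2)$, but our upper bound is much larger.

\begin{question}
Can every fixed LC-VSVP problem be solved in time $n^{O(t)}$ on $S(tP_3^\circ)$-free chordal graphs?
\end{question}

Our hardness proofs use partitioning problems with several colors. The boundary for vertex subset problems may lie elsewhere.

\begin{question}
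For which graphs $H$ can \textsc{Minimum Dominating Set} be solved in polynomial time on $H$-free chordal graphs?
\end{question}

\end{document}
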